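\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\epsilon}
\newcommand{\cont}{\operatorname{cont}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{clm}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Squarefree values of random polynomials]{Squarefree numbers in generalised arithmetic progressions and squarefree values of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_f(N)$ count the $n\le N$ at which an integer polynomial $f$ takes a squarefree value, and let $c_f$ be the conjectured density of such $n$. For the family $\mathcal F_k(H)$ of polynomials of degree at most $k$ and height at most $H$ we prove that
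\[
\frac1{|\mathcal F_k(H)|}\sum_{f\in\mathcal F_k(H)}|S_f(N)-c_fN|\ll N^{1-\delta}
\]
for some $\delta>0$, whenever $H^\epsilon\le N\le H^{3+2/k-\epsilon}$. The results of Shparlinski, Browning--Shparlinski and Jelinek require $N\le H^a$ with $a=O(1/k)$, and for $k\ge4$ none of them allows $N$ to exceed $H$. The proof rests on a bound for large square divisors in generalised arithmetic progressions with at least $X^{1/3+\epsilon}$ elements in $[-X,X]$. We also obtain the expected density of squarefree numbers among the integers whose digits in base $b$ are confined to $t\ge(4b)^{1/3}$ consecutive values.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\Z[T]$, and let $S_f(N)$ be the number of positive integers $n\le N$ for which $f(n)$ is squarefree. Write $\rho_f(q)$ for the number of roots of $f$ modulo $q$. The squarefree values conjecture asserts that
\begin{equation}\label{eq:conj}
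S_f(N)=(c_f+o(1))N,\qquad\text{where}\quad c_f=\prod_p\Big(1-\frac{\rho_f(p^2)}{p^2}\Big).
\end{equation}
This is classical in degrees one and two, and was proved for cubics by Hooley \cite{Ho67}. Irreducible quartics are treated in the recent preprint \cite{OAI26}. In general, Granville \cite{Gr98} deduced \eqref{eq:conj} from the $abc$ conjecture.

Unconditional evidence in every degree can be had by averaging over $f$, an approach which goes back to Filaseta \cite{Fi92}. For a positive integer $H$, let $\cF_k(H)$ be the set of integer polynomials of degree at most $k$ with all coefficients in $[-H,H]$. One looks for an estimate
\begin{equation}\label{eq:avg}
\frac1{|\cF_k(H)|}\sum_{f\in\cF_k(H)}|S_f(N)-c_fN|\ll N^{1-\delta}
\end{equation}
with $\delta>0$, valid for $H^\ep\le N\le H^{a-\ep}$. The larger $a$ is, the less averaging there is relative to $N$, and the closer \eqref{eq:avg} comes to a statement about a single polynomial. The problem of finding the widest range for \eqref{eq:avg} is the subject of the paper \cite{BS24} of Browning and Shparlinski.

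Shparlinski \cite{Sh13} obtained $a=1/(k-1)$. Using the geometry of numbers and the determinant method, Browning and Shparlinski improved this to $a=1/(k-3)$ for $k\ge4$. They also reached an exponent of size about $2/k$ for families in which only the constant coefficient varies. Jelinek \cite{Je23}, adapting a method of Browning, Sofos and Ter\"av\"ainen \cite{BST22} and averaging over two coefficients, reached an exponent slightly smaller than $3/k$. For the finer behaviour of the error term when $H$ is large compared with $N$, see Sofos \cite{So26}. All these exponents tend to zero with $1/k$, and for $k\ge4$ none of them exceeds $1$.

We shall prove in Section~\ref{sec:poly} that one may take $a>3$ in every degree.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $\ep>0$. There is a $\delta=\delta(k,\ep)>0$ such that \eqref{eq:avg} holds, with an implied constant depending only on $k$ and $\ep$, for all positive integers $H$ and $N$ with
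\begin{equation}\label{eq:range}
H^\ep\le N\le H^{3+\frac2k-\ep}.
\end{equation}
\end{theorem}

\begin{rem}
One may restrict the average to primitive polynomials of degree exactly $k$, as is often done, since these form a positive proportion of $\cF_k(H)$. There is also a version in which only some of the coefficients vary; see Theorem~\ref{thm:family}.
\end{rem}

Because the saving is a power of $N$, a single exceptional set serves for the whole range.

\begin{cor}\label{cor:main}
Let $k\ge2$ and $\ep>0$. There is a $\delta>0$ such that all but $O(H^{k+1-\delta})$ polynomials $f\in\cF_k(H)$ satisfy
\[
S_f(N)=c_fN+O(NH^{-\delta})
\]
simultaneously for all $N$ in the range \eqref{eq:range}.
\end{cor}

To see what is involved, fix $n$ of size $N$, so that $f(n)$ has size about $X=HN^k$. When $n>2H$, the values $f(n)$ with $f\in\cF_k(H)$ are distinct, and they are the integers having $k+1$ small digits in base $n$. At the upper end of \eqref{eq:range} there are barely more than $X^{1/3}$ of them. We must show that few members of this thin set have a large square divisor, although the number of possible square divisors is $X^{1/2}$.

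The same difficulty arises when the base is fixed and the number of digits grows. Given $\cD\subset\{0,\dots,b-1\}$ with $|\cD|=t$, let $\cA(x)$ be the set of positive integers up to $x$ all of whose digits in base $b$ lie in $\cD$. Power-free numbers in such sets were studied by Filaseta and Konyagin \cite{FK96} and by Erd\H os, Mauduit and S\'ark\"ozy \cite{EMS98}; see \cite{Ba26} for polynomials with missing digits, and \cite{JK26} for palindromes. The trivial bound for the proportion of multiples of $d^2$ in $\cA(x)$ is $O(d^{-2\log t/\log b})$, and this is summable only if $t>b^{1/2}$. Filaseta and Konyagin passed that threshold for the digits $0,1$ in bases $4$ and $5$. In Section~\ref{sec:digits} we lower the exponent $1/2$ to $1/3$ for digit sets with additive structure.

\begin{theorem}\label{thm:digits}
Let $\cD\subset\{0,\dots,b-1\}$ have $t\ge2$ elements. Suppose that the elements of $\cD-\cD$ have greatest common divisor $1$, and that
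\begin{equation}\label{eq:digitcond}
t^4>b\,|\cD+\cD-\cD-\cD|.
\end{equation}
Then
\[
\lim_{x\to\infty}\frac{|\{v\in\cA(x): v\text{ is squarefree}\}|}{|\cA(x)|}=\beta\prod_{p\nmid b}\Big(1-\frac1{p^2}\Big),
\]
where $\beta$ is the proportion of pairs $(a_0,a_1)\in\cD^2$ such that $p^2\nmid a_0+a_1b$ for all primes $p\mid b$. In particular this holds when $\cD$ consists of $t\ge(4b)^{1/3}$ consecutive digits.
\end{theorem}

\begin{rem}
For consecutive digits $|\cD+\cD-\cD-\cD|=4t-3$, which gives the last assertion. For example, the theorem applies to the digits $0,\dots,15$ in base $1000$, where the trivial bound needs $32$ digits. We have $\beta>0$ as soon as $\cD$ contains a digit coprime to $b$.
\end{rem}

The proofs are elementary. For Theorem~\ref{thm:main} we write a value as $md^2$ and, in the classical manner, count by $d$ when $d\le X^{1/3}$ and by $m$ otherwise. In the second case we use only the fact that the set of values has few differences. In the first we study the lattice of coefficient vectors for which $d^2\mid f(n)$. Lattices of this kind also appear in \cite{BS24}. Our observation is that each of them either has no more than the expected number of points in the coefficient box, up to a constant, or is considerably denser in a smaller box, and the divisor bound limits how often the latter can happen.

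The outcome is Theorem~\ref{thm:gap}, which concerns generalised arithmetic progressions of any bounded rank. Its closest antecedent is the theorem of Heath-Brown \cite{HB84} that for irrational $\alpha$ there are infinitely many squarefree $n$ with $\|\alpha n\|<n^{-2/3+\ep}$. That result was proved by a lattice method, and it finds squarefree numbers in Bohr sets of the same size $X^{1/3+\ep}$. Dietmann \cite{Di08} treated the corresponding problem of simultaneous approximation.

Section~\ref{sec:diff} contains the estimates for sets with few differences, and Section~\ref{sec:gap} those for progressions. Theorem~\ref{thm:main} and its corollary are deduced in Section~\ref{sec:poly}, which ends with a discussion of the limits of the method. Section~\ref{sec:digits} depends only on Section~\ref{sec:diff}.

\medskip
\noindent\textbf{Notation.} We write $\mu^2$ for the indicator function of the squarefree integers of either sign, with $\mu^2(0)=0$. The letter $d$ denotes a positive integer and $p$ a prime. The letter $\eta$ denotes an arbitrary positive number, on which implied constants may depend. We use the divisor bound $\tau(w)\ll w^\eta$ freely.

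\section{Square divisors in sets with few differences}\label{sec:diff}

A non-zero integer is a difference of two squares in very few ways. We apply this standard fact to all the dilates $\{md^2:d\ge1\}$ of the squares at once.

\begin{lemma}\label{lem:diff}
Let $X\ge1$, $M>0$ and $V\subset\Z\cap[-X,X]$. The number of pairs $(m,d)$ of integers with $0<|m|\le M$, $d\ge1$ and $md^2\in V$ is
\[
\ll M+X^\eta\big(M\,|V-V|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $r(m)$ be the number of $d\ge1$ with $md^2\in V$, and put $R=\sum r(m)$, all sums being over $0<|m|\le M$. Then $\sum r(m)(r(m)-1)$ counts the triples $(m,d,d')$ with $d\ne d'$ and $md^2,md'^2\in V$. For such a triple,
\[
w=m(d-d')(d+d')
\]
is a non-zero element of $V-V$. The triple is determined by $w$ and its two divisors $m$ and $d-d'$, so each $w$ arises at most $4\tau(|w|)^2\ll X^{2\eta}$ times. By the Cauchy--Schwarz inequality,
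\[
R^2\le2M\sum r(m)^2\ll M\big(R+X^{2\eta}|V-V|\big),
\]
and the lemma follows.
\end{proof}

For Theorem~\ref{thm:digits} we shall want to count the square divisors themselves.

\begin{cor}\label{cor:diff}
Let $X\ge1$ and $V\subset\Z\cap[-X,X]$. The number of $d$ such that $d^2$ divides some non-zero element of $V$ is
\[
\ll X^\eta\Big(X^{1/3}+\big(X\,|V-V|\big)^{1/4}\Big).
\]
\end{cor}

\begin{proof}
Put $D=X^{1/3}+(X|V-V|)^{1/4}$. At most $D$ of the integers in question satisfy $d\le D$. Each of the others occurs in a pair $(m,d)$ counted by Lemma~\ref{lem:diff} with $M=X/D^2$. For this choice both $M$ and $(M|V-V|)^{1/2}$ are at most $D$.
\end{proof}

\section{Squarefree numbers in generalised arithmetic progressions}\label{sec:gap}

Let $s\ge1$, let $H_1,\dots,H_s$ be positive integers, and let $q_0,q_1,\dots,q_s$ be integers. For $a\in\Z^s$ and $\lambda>0$ put
\[
\phi(a)=q_1a_1+\dots+q_sa_s,\qquad \psi(a)=q_0+\phi(a),
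\]
\[
B_\lambda=\{a\in\Z^s:|a_i|\le\lambda H_i\text{ for all }i\}.
\]
We write $B=B_1$ and $V=\psi(B)$. The map $\psi$ need not be injective on $B$. In this section we assume that, for some $X\ge1$ and $0<\ep\le1$,
\begin{equation}\label{eq:standing}
\gcd(q_1,\dots,q_s)=1,\qquad\min_iH_i\ge X^\ep,\qquad V\subset[-X,X],\qquad|V|\ge X^{1/3+\ep}.
\end{equation}
Implied constants depend only on $s$ and $\ep$.

\subsection{Large square divisors}

\begin{theorem}\label{thm:gap}
Assume \eqref{eq:standing}. Then for every $P\ge1$,
\begin{equation}\label{eq:gap}
\sum_{d>P}\big|\{a\in B:\psi(a)\ne0,\ d^2\mid\psi(a)\}\big|\ll|B|\Big(\frac1P+X^{-\ep/(3s)}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Take $\eta=\ep/(6s)$. Let $\kappa$ be the number of $a\in B_2$ with $\phi(a)=0$. Two points of $B$ with the same image under $\psi$ differ by such an $a$, so every element of $V$ has at most $\kappa$ preimages in $B$. On the other hand, choosing one preimage for each element of $V$ and adding to it each of these $\kappa$ vectors, we obtain $\kappa|V|$ distinct points of $B_3$. Hence
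\begin{equation}\label{eq:kappa}
\kappa\le3^s|B|/|V|\ll|B|X^{-1/3-\ep}.
\end{equation}
Moreover $V-V=\phi(B_2)$, and $B_2$ is covered by $2^s$ translates of $B$, so
\begin{equation}\label{eq:doubling}
|V-V|\le2^s|V|.
\end{equation}

For each $d$ let
\[
\Lambda_d=\{a\in\Z^s:d^2\mid\phi(a)\}.
\]
Since $\phi$ maps $\Z^s$ onto $\Z$, this lattice has covolume $d^2$. Any two points $a\in B$ with $d^2\mid\psi(a)$ differ by an element of $\Lambda_d\cap B_2$, so the $d$th term of \eqref{eq:gap} is at most $|\Lambda_d\cap B_2|$. We divide the integers $d>P$ into three classes.

\medskip
\noindent\emph{(i) Those with $d>X^{1/3}$.} Here $\psi(a)=md^2$ with $0<|m|\le X^{1/3}$. By Lemma~\ref{lem:diff}, \eqref{eq:kappa} and \eqref{eq:doubling}, these $d$ contribute
\[
\ll\frac{|B|}{|V|}\Big(X^{1/3}+X^\eta\big(X^{1/3}|V|\big)^{1/2}\Big)\ll|B|X^{\eta-\ep/2}\le|B|X^{-\ep/3}.
\]

\medskip
\noindent\emph{(ii) Those with $d\le X^{1/3}$ for which $\Lambda_d\cap B_2$ spans $\R^s$.} We use a volume argument of Blichfeldt type. Choose linearly independent $u_1,\dots,u_s\in\Lambda_d\cap B_2$. The translates by $\Lambda_d$ of the parallelepiped $\sum_i[0,1)u_i$ cover $\R^s$, so this parallelepiped contains a measurable fundamental domain $\Omega$ for $\Lambda_d$. The sets $a+\Omega$ with $a\in\Lambda_d\cap B_2$ are disjoint, have volume $d^2$, and lie in $\prod_i[-(2s+2)H_i,(2s+2)H_i]$. Therefore
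\[
|\Lambda_d\cap B_2|\ll|B|/d^2,
\]
and these $d$ contribute $O(|B|/P)$.

\medskip
\noindent\emph{(iii) Those with $d\le X^{1/3}$ for which $\Lambda_d\cap B_2$ lies in a hyperplane.} Put $\lambda=X^{-\ep/s}$. Cut each side of the box $\prod_i[-2H_i,2H_i]$ into $\lceil4/\lambda\rceil$ equal parts. After a rescaling of the coordinates the resulting cells form a cubical grid, so any hyperplane meets $O(\lambda^{1-s})$ of them. Two points of $\Lambda_d$ in the same cell differ by an element of $\Lambda_d\cap B_\lambda$. Thus, for $d$ in this class,
\begin{equation}\label{eq:flat}
|\Lambda_d\cap B_2|\ll\lambda^{1-s}|\Lambda_d\cap B_\lambda|.
\end{equation}
(For a general lattice the factor would be $\lambda^{-s}$. The extra $\lambda$ is the source of our saving.)

We now sum over $d$, reversing the order of summation. There are at most $\kappa$ points $a\in B_\lambda$ with $\phi(a)=0$. For every other $a\in B_\lambda$ we have
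\[
0<|\phi(a)|=\tfrac12|\psi(a)-\psi(-a)|\le X,
\]
so $a$ lies in $O(X^\eta)$ of the lattices $\Lambda_d$. Also $\lambda H_i\ge1$ for all $i$, which gives $|B_\lambda|\ll\lambda^s|B|$. Since $\lambda^s=X^{-\ep}$, it follows from \eqref{eq:kappa} that
\[
\sum_{d\le X^{1/3}}|\Lambda_d\cap B_\lambda|\ll X^{1/3}\kappa+X^\eta\lambda^s|B|\ll X^\eta\lambda^s|B|.
\]
By \eqref{eq:flat}, the third class contributes $\ll X^\eta\lambda|B|\le X^{-\ep/(3s)}|B|$. This completes the proof.
\end{proof}

\subsection{Consequences}

For $P\ge1$ and $v\in\Z$ define the truncated sum
\[
\nu_P(v)=\sum_{d\le P,\ d^2\mid v}\mu(d).
\]
Note that $|\nu_P(v)|\le P$ for all $v$, including $v=0$.

\begin{cor}\label{cor:gap}
Assume \eqref{eq:standing}.

(a) For $1\le P\le X^{1/3}$ we have
\[
\frac1{|B|}\sum_{a\in B}\big|\mu^2(\psi(a))-\nu_P(\psi(a))\big|\ll\frac1P+X^{-\ep/(3s)}.
\]

(b) We have
\[
\frac1{|B|}\sum_{a\in B}\mu^2(\psi(a))=\frac6{\pi^2}+O\big(X^{-\ep/(3s)}\big).
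\]
\end{cor}

\begin{proof}
For $v\ne0$ we have $\mu^2(v)=\sum_{d^2\mid v}\mu(d)$, so $|\mu^2(v)-\nu_P(v)|$ is at most the number of $d>P$ with $d^2\mid v$. The terms in (a) with $\psi(a)\ne0$ are therefore controlled by Theorem~\ref{thm:gap}. By \eqref{eq:kappa}, those with $\psi(a)=0$ contribute at most $P\kappa/|B|\ll X^{-\ep}$.

For (b) take $P=X^{\ep/3}$, and let $d\le P$. Each coset of $d^2\Z^s$ in $\Z^s$ contains $|B|d^{-2s}(1+O(d^2X^{-\ep}))$ points of $B$, and $d^2\mid\psi(a)$ holds on exactly a proportion $d^{-2}$ of these cosets. Hence
\[
\frac1{|B|}\sum_{a\in B}\nu_P(\psi(a))=\sum_{d\le P}\mu(d)\big(d^{-2}+O(X^{-\ep})\big)=\frac6{\pi^2}+O(X^{-\ep/3}),
\]
and (b) follows from (a).
\end{proof}

\begin{rem}
When $V$ is an interval much more is known: Filaseta and Trifonov \cite{FT92} find squarefree numbers in intervals of length $X^{1/5+\ep}$. What matters for us is that the estimates above hold in every rank, uniformly in the generators $q_i$. For large $k$ the progressions to which we apply them may contain no interval longer than $X^{O(1/k)}$.
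\end{rem}

\section{Applications to squarefree values of polynomials}\label{sec:poly}

We work with families in which some of the coefficients may be frozen. Let $r\ge1$, let
\[
J=\{j_0,j_1,\dots,j_r\},\qquad 0=j_0<j_1<\dots<j_r\le k,
\]
and let $g\in\cF_k(H)$. We write $\E_f$ for the average over the polynomials
\[
f(T)=g(T)+\sum_{j\in J}a_jT^j,\qquad a_j\in\Z\cap[-H,H].
\]
Implied constants in this section depend only on $k$ and $\ep$.

\begin{theorem}\label{thm:family}
Let $k\ge2$ and $0<\ep\le1$. There is a $\delta=\delta(k,\ep)>0$ with the following property. If $H$ and $N$ are positive integers with $N\ge H^\ep$ and
\begin{equation}\label{eq:famcond}
H\prod_{i=1}^r\min\big(H,N^{j_i-j_{i-1}}\big)\ge(HN^k)^{1/3+\ep},
\end{equation}
then, uniformly in $g$,
\[
\E_f|S_f(N)-c_fN|\ll N^{1-\delta}.
\]
\end{theorem}

For instance, with $J=\{0,k\}$ we may take $N$ as large as any power of $H$ below $H^{5/k}$, while averaging over two coefficients only.

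\subsection{Proof of Theorem~\ref{thm:family}}

Condition \eqref{eq:famcond} implies that
\begin{equation}\label{eq:crude}
(HN^k)^{1/3+\ep}\le H^{k+1},
\end{equation}
and in particular that $N\le H^4$. We may therefore assume that $H$ is large in terms of $k$ and $\ep$. Put
\[
X=2(k+1)HN^k,\qquad\ep_0=\min\Big(\frac\ep2,\frac1{3k+3}\Big),\qquad\gamma=\frac{\ep_0}{3k+3},\qquad P=N^\gamma.
\]
Observe that $\gamma\le\min(\ep/18,1/81)$. The proof consists of two approximations, of which the first is the essential one.

\begin{clm}\label{clm:one}
We have
\[
\E_f\Big|S_f(N)-\sum_{n\le N}\nu_P(f(n))\Big|\ll N/P.
\]
\end{clm}

\begin{proof}
The integers $n<N^{1-\ep/4}$ contribute at most $N^{1-\ep/4}(P+1)\ll N/P$. Fix $n$ with $N^{1-\ep/4}\le n\le N$, and regard $f(n)$ as a function
\[
\psi(a)=g(n)+\sum_{j\in J}a_jn^j
\]
of the vector $a=(a_j)_{j\in J}$. This is the situation of Section~\ref{sec:gap}, with $s=r+1\le k+1$ and all $H_i=H$. We check \eqref{eq:standing} with $\ep_0$ in place of $\ep$.

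One of the generators $n^j$ equals $1$, and clearly $V\subset[-X,X]$. Since $H$ is large, \eqref{eq:crude} gives $X\le H^{3k+3}$, so $H\ge X^{\ep_0}$. Finally, by the uniqueness of expansions in base $n$, the map $\psi$ is injective on the set of $a$ with
\[
0\le a_{j_r}<H\qquad\text{and}\qquad0\le a_{j_{i-1}}<\min\big(H,n^{j_i-j_{i-1}}\big)\quad(1\le i\le r).
\]
Using \eqref{eq:famcond} and $(n/N)^k\ge(HN^k)^{-\ep/4}$, we deduce that
\[
|V|\ge\Big(\frac nN\Big)^kH\prod_{i=1}^r\min\big(H,N^{j_i-j_{i-1}}\big)\ge(HN^k)^{1/3+3\ep/4}\ge X^{1/3+\ep_0}.
\]

Corollary~\ref{cor:gap} (a) now gives
\[
\E_f\big|\mu^2(f(n))-\nu_P(f(n))\big|\ll P^{-1}+X^{-\gamma}\ll P^{-1},
\]
and we sum over $n$.
\end{proof}

The second approximation is the completion of the singular series. This step is routine; compare \cite{Sh13}. Put
\[
c_f(P)=\sum_{d\le P}\mu(d)\frac{\rho_f(d^2)}{d^2}.
\]

\begin{clm}\label{clm:two}
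We have $\E_f|c_f-c_f(P)|\ll P^{-1/4}$.
\end{clm}

\begin{proof}
Call $f$ degenerate if its coefficient of $T^{j_r}$ vanishes or if it has a repeated complex root. Suppose that all the $a_j$ with $j>0$ are fixed and that the coefficient of $T^{j_r}$ is non-zero. Then $f'$ is a fixed non-zero polynomial, and each of its roots is a root of $f$ for at most one value of $a_0$. So the proportion of degenerate $f$ is $O(1/H)$. As $0\le c_f\le1$ and $|c_f(P)|\le P$, they contribute $O(P/H)=O(1/P)$.

Now let $f$ be non-degenerate, let $\cont(f)$ be the greatest common divisor of its coefficients, and let $\Delta$ be the resultant of $f$ and $f'$. Then $0<|\Delta|\ll H^{2k}$, and $\Delta$ lies in the ideal of $\Z[T]$ generated by $f$ and $f'$. In particular $\cont(f)\mid\Delta$. If $p\nmid\Delta$, then the roots of $f$ modulo $p$ are simple, and $\rho_f(p^2)\le k$ by Hensel's lemma. If $p\nmid\cont(f)$ then $\rho_f(p^2)\le kp$, and in all cases $\rho_f(p^2)\le p^2$. Since $\rho_f$ is multiplicative,
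\begin{align*}
\sum_{d\ge1}\mu^2(d)\frac{\rho_f(d^2)}{d^{3/2}}&=\prod_p\Big(1+\frac{\rho_f(p^2)}{p^{3/2}}\Big)\\
&\ll\cont(f)^{1/2}\prod_{p\mid\Delta}\Big(1+\frac k{p^{1/2}}\Big)\ll\cont(f)^{1/2}H^\eta.
\end{align*}
It follows that $c_f=\sum_{d\ge1}\mu(d)\rho_f(d^2)d^{-2}$, the series converging absolutely, and that
\[
|c_f-c_f(P)|\ll P^{-1/2}\cont(f)^{1/2}H^\eta.
\]
We take $\eta=\ep\gamma/4$, so that $H^\eta\le P^{1/4}$. For non-degenerate $f$ we have $1\le\cont(f)\le2H$. An integer $q\le2H$ divides both the constant coefficient and the coefficient of $T^{j_r}$ for a proportion $O(q^{-2})$ of the family. Hence $\cont(f)^{1/2}$ is bounded on average, and the claim follows.
\end{proof}

Splitting $n$ into residue classes modulo $d^2$, we have for every $f$ that
\[
\sum_{n\le N}\nu_P(f(n))=\sum_{d\le P}\mu(d)\rho_f(d^2)\Big(\frac N{d^2}+O(1)\Big)=c_f(P)N+O(P^3).
\]
Since $P^3\le N/P$, Claims~\ref{clm:one} and \ref{clm:two} give Theorem~\ref{thm:family} with $\delta=\gamma/4$. \qed

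\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

We may assume that $\ep\le1$. Take $g=0$ and $J=\{0,1,\dots,k\}$, so that the left side of \eqref{eq:famcond} is $H\min(H,N)^k$. If $N\le H$, this equals $HN^k$. If $H<N\le H^{3+2/k-\ep}$, it equals $H^{k+1}$, whereas
\[
(HN^k)^{1/3+\ep/18}\le H^{(3k+3-k\ep)(1/3+\ep/18)}\le H^{k+1}.
\]
In both cases the hypotheses of Theorem~\ref{thm:family} hold with $\ep/18$ in place of $\ep$. This proves Theorem~\ref{thm:main}.

For the corollary, let $\delta_0\le1$ be an exponent admissible in Theorem~\ref{thm:main}, and put $\sigma=\ep\delta_0/3$. As $\sigma<\ep$, we can choose integers $N_1<\dots<N_R$, beginning with the least and ending with the greatest integer in the range \eqref{eq:range}, such that
\[
N_{i+1}\le(1+H^{-\sigma})N_i\qquad\text{and}\qquad R\ll H^\sigma\log(2H).
\]
We have $N_i^{-\delta_0}\le H^{-3\sigma}$. By Markov's inequality, for each $i$ the bound
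\[
|S_f(N_i)-c_fN_i|\le H^{-\sigma}N_i
\]
fails for a proportion $O(H^{-2\sigma})$ of $\cF_k(H)$. So it holds for all $i$ outside a proportion $O(H^{-\sigma}\log(2H))$. Because $S_f$ is non-decreasing and $0\le c_f\le1$, every remaining $f$ satisfies $|S_f(N)-c_fN|\le3H^{-\sigma}N$ throughout \eqref{eq:range}. This gives Corollary~\ref{cor:main} with $\delta=\sigma/2$. \qed

\subsection{Final remarks}

One expects \eqref{eq:avg} to hold for $N$ up to any fixed power of $H$, and we have not proved this. Once $N$ exceeds $H^{3+2/k}$, the set $V$ of values at a given $n$ has fewer than about $X^{1/3}$ elements. There is then a range of $d$ in which both $d$ and $X/d^2$ exceed $|V|$, and no part of the proof of Theorem~\ref{thm:gap} applies to it. Lemma~\ref{lem:diff} cannot be improved so as to cover this range: the set $V=\{d^2,2d^2,\dots,Md^2\}$ has fewer than $2M$ differences, and every one of its elements is counted by the lemma. Further progress would need more information about $V$, or some use of the average over $n$, which plays no role in Claim~\ref{clm:one}.

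\section{Squarefree integers with restricted digits}\label{sec:digits}

We now prove Theorem~\ref{thm:digits}. The number of digits is unbounded, so Theorem~\ref{thm:gap} is not available. In its place we follow each modulus $d^2$ to the first length at which two strings of digits become congruent. Implied constants may depend on $b$ and $\cD$.

Put $u=|\cD+\cD-\cD-\cD|$, and for $j\ge0$ let
\[
A_j=\Big\{\sum_{0\le i<j}a_ib^i:a_i\in\cD\Big\},\qquad W_j=A_j-A_j.
\]
Then $|A_j|=t^j$. Both $A_j$ and $W_j$ lie in $[-b^j,b^j]$, and each has at most $u^j$ differences.

\subsection{Large square divisors}

Let $\ell(d)$ be the least $j\ge1$ such that $W_j$ contains a non-zero multiple of $d^2$. It is finite by the pigeonhole principle.

\begin{clm}\label{clm:digits}
The series $\sum_dt^{-\ell(d)}$ converges. Moreover there is a $\sigma$ with $1<\sigma<t$ such that, for all $L\ge1$ and $P\ge1$,
\[
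\sum_{d>P}\big|\{v\in A_L:v\ne0,\ d^2\mid v\}\big|\ll t^L\sum_{d>P}t^{-\ell(d)}+\sigma^L.
\]
\end{clm}

\begin{proof}
By \eqref{eq:digitcond} we have $(bu)^{1/4}<t$. Since $u\ge t$, we also have $b^{1/3}<t$. Choose $\sigma$ with
\[
\max\big(b^{1/3},(bu)^{1/4}\big)<\sigma<t.
\]
Corollary~\ref{cor:diff}, applied to $W_j$ with $X=b^j$ and a sufficiently small $\eta$, shows that there are $O(\sigma^j)$ integers $d$ with $\ell(d)=j$. This gives the convergence of the series.

By the definition of $\ell(d)$, the elements of $A_j$ are distinct modulo $d^2$ whenever $j<\ell(d)$. Suppose first that $\ell(d)\le L$. Once the top $L-\ell(d)+1$ digits of $v\in A_L$ are fixed, at most one choice of the other digits makes $v$ a multiple of $d^2$. So $A_L$ contains at most $t^{L+1-\ell(d)}$ such multiples.

Suppose instead that $\ell(d)>L$. Then $A_L$ contains at most one multiple of $d^2$. By Corollary~\ref{cor:diff}, applied this time to $A_L$, it contains a non-zero one for only $O(\sigma^L)$ values of $d$. Adding the two contributions proves the claim.
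\end{proof}

Let $b^{L-1}\le x<b^L$ with $L\ge2$. Then $\cA(x)\subset(A_1\cup\dots\cup A_L)\setminus\{0\}$, and counting the integers with exactly $L-1$ digits gives $|\cA(x)|\ge(t-1)t^{L-2}$. Claim~\ref{clm:digits} therefore implies that
\begin{equation}\label{eq:tail}
\lim_{P\to\infty}\ \limsup_{x\to\infty}\ \frac{|\{v\in\cA(x):p^2\mid v\text{ for some }p>P\}|}{|\cA(x)|}=0.
\end{equation}

\subsection{Small square divisors}

Fix $P\ge b$ so large that some prime $p\le P$ does not divide $b$, and put
\[
Q=\prod_{p\le P,\ p\nmid b}p^2,\qquad C_P=\beta\prod_{p\le P,\ p\nmid b}\Big(1-\frac1{p^2}\Big).
\]
Say that an integer is \emph{sifted} if it is divisible by $p^2$ for no $p\le P$. We count sifted integers by the usual exponential sum argument, as in \cite{FK96,EMS98}. Write $e(y)=e^{2\pi iy}$ and
\[
\theta=\max_{h\not\equiv0\ (\mathrm{mod}\ Q)}\Big|\frac1t\sum_{a\in\cD}e(ha/Q)\Big|.
\]
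We have $\theta<1$. Indeed, if the average for some $h$ had modulus $1$, then $Q$ would divide $h(a-a')$ for all $a,a'\in\cD$, and hence would divide $h$.

Let $j\ge2$, and choose $a_0,\dots,a_{j-1}$ independently and uniformly from $\cD$. Since $b$ is coprime to $Q$, for $h\not\equiv0\pmod Q$ we have
\[
\Big|\E\,e\Big(\frac hQ\sum_{2\le i<j}a_ib^i\Big)\Big|\le\theta^{j-2}.
\]
Let $w$ be any multiple of $b^j$, and put $v=w+\sum_{i<j}a_ib^i$. By Fourier inversion, conditionally on $a_0$ and $a_1$, the integer $v$ lies in any given class modulo $Q$ with probability $1/Q+O(\theta^{j-2})$. For $p\mid b$ we have $v\equiv a_0+a_1b\pmod{p^2}$. Consequently the proportion of sifted integers in $w+A_j$ is $C_P+O(Q\theta^{j-2})$, uniformly in $w$.

Apart from at most $2b^j$ elements, $\cA(x)$ is a disjoint union of sets $w+A_j$ with $w$ a positive multiple of $b^j$. Letting $x\to\infty$ and then $j\to\infty$, we find that the proportion of sifted integers in $\cA(x)$ tends to $C_P$. In view of \eqref{eq:tail}, Theorem~\ref{thm:digits} follows on letting $P\to\infty$. \qed

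\begin{thebibliography}{EMS98}

\bibitem[Ba26]{Ba26} N. Bazlov, \emph{Squarefree polynomials with missing digits}, arXiv:2608.17892.

\bibitem[BS24]{BS24} T. Browning and I. E. Shparlinski, \emph{Square-free values of random polynomials}, J. Number Theory \textbf{261} (2024), 220--240; arXiv:2305.15493.

\bibitem[BST22]{BST22} T. Browning, E. Sofos and J. Ter\"av\"ainen, \emph{Bateman--Horn, polynomial Chowla and the Hasse principle with probability 1}, preprint (2022).

\bibitem[Di08]{Di08} R. Dietmann, \emph{Simultaneous Diophantine approximation by square-free numbers}, Q. J. Math. \textbf{59} (2008), 311--319.

\bibitem[EMS98]{EMS98} P. Erd\H os, C. Mauduit and A. S\'ark\"ozy, \emph{On arithmetic properties of integers with missing digits I: Distribution in residue classes}, J. Number Theory \textbf{70} (1998), 99--120.

\bibitem[Fi92]{Fi92} M. Filaseta, \emph{Squarefree values of polynomials}, Acta Arith. \textbf{60} (1992), 213--231.

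\bibitem[FK96]{FK96} M. Filaseta and S. Konyagin, \emph{Squarefree values of polynomials all of whose coefficients are $0$ and $1$}, Acta Arith. \textbf{74} (1996), 191--205.

\bibitem[FT92]{FT92} M. Filaseta and O. Trifonov, \emph{On gaps between squarefree numbers II}, J. London Math. Soc. (2) \textbf{45} (1992), 215--221.

\bibitem[Gr98]{Gr98} A. Granville, \emph{$ABC$ allows us to count squarefrees}, Internat. Math. Res. Notices (1998), no.~19, 991--1009.

\bibitem[HB84]{HB84} D. R. Heath-Brown, \emph{Diophantine approximation with square-free numbers}, Math. Z. \textbf{187} (1984), 335--344.

\bibitem[Ho67]{Ho67} C. Hooley, \emph{On the power free values of polynomials}, Mathematika \textbf{14} (1967), 21--26.

\bibitem[Je23]{Je23} P. Jelinek, \emph{Square-free values of polynomials on average}, arXiv:2308.15146.

\bibitem[JK26]{JK26} D. R. Johnston and B. Kerr, \emph{The infinitude of square-free palindromes}, arXiv:2601.07097.

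\bibitem[OAI26]{OAI26} OpenAI, \emph{Squarefree values of quartics and power-free values of polynomials}, preprint (September 2026), github.com/openai/math.

\bibitem[Sh13]{Sh13} I. E. Shparlinski, \emph{On the average number of square-free values of polynomials}, Canad. Math. Bull. \textbf{56} (2013), 844--849.

\bibitem[So26]{So26} E. Sofos, \emph{Counting square-free values of random polynomials}, arXiv:2601.19319.

\end{thebibliography}

\end{document}
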